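\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\edge}{\mathrm{edge}}

\begin{document}
\title{Convergence of trees with a given degree sequence via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that uniform rooted plane trees with given degree sequence converge, in the sense of reduced trees, to the Inhomogeneous Continuum Random Tree. This is the main theorem of a paper of Berzunza Ojeda, Holmgren and Th\'evenin, and we obtain it for every admissible parameter. The proof rests on an exact formula. Once its integer edge lengths are replaced by Dirichlet variables, the subtree spanned by uniform vertices has a density which is a derivative of a product with one affine factor per vertex. The reduced trees of the limit have a density of the same form, the products converge by Taylor expansion, and Scheff\'e's lemma applies. No convergence of stochastic processes and no tightness estimate is needed.
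\end{abstract}

\section{Introduction}

Aldous's Brownian Continuum Random Tree (Brownian CRT) \cite{AldousI, AldousIII} describes the large-scale shape of many random trees whose degrees are all small. When a few vertices have very many children, other limits appear. The Inhomogeneous CRTs of Aldous, Camarri and Pitman \cite{AP00, CP} form a family of such limits, and a natural model in which to see them is the one where all the degrees are prescribed. In this paper we show that the convergence of that model follows from a counting identity.

A degree sequence is a sequence $\mathbf{s}_n = (N_i^n, i \geq 0)$ of non-negative integers such that $V_n := \sum_{i} N_i^n = 1 + \sum_i i N_i^n$ is finite. Let $\bt_n$ be uniformly distributed among the rooted plane trees that have $N_i^n$ vertices with $i$ children for each $i$. The child sequence $d^n(1) \geq \dots \geq d^n(V_n)$ contains each integer $i$ exactly $N_i^n$ times.

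\subsection{Scaling limits of trees}

Fix $q \geq 1$ and pick independent uniform vertices $u_1, \dots, u_q$ of $\bt_n$. Retain the root, these vertices and the last common ancestors of pairs of them. Join each retained vertex other than the root to its nearest retained ancestor, by an edge whose length is their distance in $\bt_n$. The result is the \emph{reduced tree} $\bt_n^{(q)}$, a rooted plane tree with edge lengths. Such objects carry the product topology: a sequence converges if the plane trees are eventually equal and the lengths converge.

Broutin and Marckert \cite{BM} proved that $\bt_n$ converges to the Brownian CRT under a finite variance condition. Marzouk \cite{Marzouk} proved that the reduced trees converge to those of the Brownian CRT as soon as no degree is large. Berzunza Ojeda, Holmgren and Th\'evenin \cite{BHT} allowed large degrees. They assume that, for some sequence $b_n \to \infty$:
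\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item {\bf Size.} $V_n \to \infty$; \label{A1}
\item {\bf Hubs.} $d^n(i)/b_n$ has a limit $\theta_i \geq 0$ for each $i \geq 1$; \label{A2}
\item {\bf Degree variance.} $b_n^{-2} \sum_{i \geq 0} (i-1)^2 N_i^n \to 1$. \label{A3}
\end{enumerate}
Then $\sum_{i \geq 1} \theta_i^2 \leq 1$ by Fatou's lemma, and we put $\theta_0 = (1 - \sum_{i \geq 1} \theta_i^2)^{1/2}$. Their last hypothesis is the first of the following two conditions.
\begin{enumerate}[label=(\textbf{A.\arabic*}), resume]
\item $\theta_0 > 0$ and $\sum_{i \geq 1} \theta_i < \infty$. \label{A4}
\item $\theta_0 > 0$ or $\sum_{i \geq 1} \theta_i = \infty$. \label{A5}
\end{enumerate}
The weaker condition \ref{A5} is the one under which the Inhomogeneous CRT $\cT_\theta$ with parameter $\theta = (\theta_0, \theta_1, \dots)$ is defined. We write $\cT_\theta^{(q)}$ for the subtree spanned by its root and $q$ independent points drawn from its mass measure; see Section \ref{sec:icrt}.

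\begin{theorem} \label{thm:main}
Assume \ref{A1}--\ref{A3} and \ref{A5}. For every $q \geq 1$,
\[
\frac{b_n}{V_n} \bt_n^{(q)} \xrightarrow{d} \cT_\theta^{(q)}, \quad \text{as } n \to \infty,
\]
in the space of rooted plane trees with edge lengths.
\end{theorem}

Under \ref{A4}, this is \cite[Theorem 1]{BHT}. Our proof also keeps track of the order in which the vertices are sampled. It therefore gives the convergence of their matrix of distances in sampling order and in lexicographical order, that is, Gromov-weak convergence and the planar version of it defined in \cite{BHT}. We do not revisit the results of \cite{BHT} on coding paths, laminations and fragmentations.

We know of two earlier proofs. The one in \cite{BHT} establishes the Skorohod convergence of a modified \L{}ukasiewicz path, compares this path with the heights through spinal estimates from \cite{Marzouk}, and identifies the limit by the theorem of Aldous, Miermont and Pitman \cite{AMP} on the exploration process of $\cT_\theta$. Blanc-Renaudie \cite{BR} independently treated unordered trees under \ref{A5}, by a shorter route. He codes the tree by the Foata--Fuchs bijection and embeds the code in continuous time. He then proves the convergence of a random intensity measure and of the Poisson process that it drives, discards surplus atoms, and undoes the time change. A second coding and a coupling take him from leaves to general vertices. His method also covers other sampling measures and, under a tightness assumption, the Gromov--Hausdorff--Prohorov topology, which we do not consider.

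\subsection{Product formulas}

We compute the law of the reduced tree exactly and let $n \to \infty$ in the formula. The case $q=1$ shows the idea. Let $\ell - 1$ be the height of $u_1$, and let $Y$ be the $\ell$-th smallest of $V_n$ independent uniform variables on $[0,1]$, so that $Y$ is close to $\ell/V_n$. We shall see that
\begin{equation} \label{eq:qone}
\PP(Y > y) = \prod_{a=1}^{V_n} \big( 1 + (d^n(a) - 1) y \big), \quad 0 \leq y \leq 1.
\end{equation}
For $y = x/b_n$, the hypotheses \ref{A2} and \ref{A3} are just what is needed to pass to the limit in this product.

For general $q$ we add a variable $z_k$ which marks the branching points with $k$ children. For $x \in \mathbb{C}$ and $z = (z_2, \dots, z_q) \in \mathbb{C}^{q-1}$, set
\begin{align}
P_n(x,z) &= \prod_{a=1}^{V_n} \left( 1 + \frac{d^n(a)-1}{b_n} x + \sum_{k=2}^q \binom{d^n(a)}{k} \frac{z_k}{b_n^k} \right), \label{eq:Pn} \\
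P_\theta(x,z) &= e^{\theta_0^2 (z_2 - x^2)/2} \prod_{i \geq 1} \left( 1 + \theta_i x + \sum_{k=2}^q \frac{\theta_i^k}{k!} z_k \right) e^{-\theta_i x}, \label{eq:Ptheta}
\end{align}
reading $z_2 = 0$ if $q=1$. The $i$-th factor in \eqref{eq:Ptheta} is $1 + O(\theta_i^2)$ on compact sets, so $P_\theta$ is entire. The proof has three steps. The density of $\cT_\theta^{(q)}$ is a derivative of $P_\theta$ (Proposition \ref{prop:icrt}). The density of a smoothed version of $\bt_n^{(q)}$ is the same derivative of $P_n$, up to a constant tending to $1$ (Theorem \ref{thm:exact}). Finally, $P_n \to P_\theta$ (Lemma \ref{lem:product}).

Several ingredients have earlier sources. Obtaining the limit of reduced trees from their exact probabilities goes back to Aldous \cite{AldousIII}. Counting marked trees through the forest that hangs off the ancestral lines is the spinal decomposition of \cite{BM, Marzouk}; see also \cite{ABHK} for $q=1$. Randomising an integer time to obtain a product is the idea behind the Poisson embedding of Camarri and Pitman \cite{CP}, in whose work the function $P_\theta(x,0)$ appears. That embedding was adapted to given degrees in \cite{ABHK, BR}. Proposition \ref{prop:icrt} is a variant of the density formulas of Aldous and Pitman \cite{AP99}, and Lemma \ref{lem:product} extends the classical Laguerre--P\'olya computation for limits of polynomials with real zeros. What is new here, to our knowledge, is the identity in Theorem \ref{thm:exact} and the proof built on it.

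\subsection{Organization of the paper}

Section \ref{sec:trees} recalls the enumeration of forests and sets up the space of reduced trees. Section \ref{sec:conv} computes the two densities and proves Theorem \ref{thm:main}. Apart from the construction of $\cT_\theta$, we use only textbook facts: the cycle lemma, the Mecke formula, and Weierstrass's theorem that locally uniform convergence of entire functions on $\mathbb{C}^q$ implies that of all their partial derivatives.

\paragraph{Notation.} The integer $q$ is fixed throughout. Within proofs we write $V$, $b$ and $d_a$ for $V_n$, $b_n$ and $d^n(a)$, and we put $[V] = \{1, \dots, V\}$. Note that
\begin{equation} \label{eq:sum}
\sum_{a \in [V]} (1 - d_a) = 1.
\end{equation}
The sum of the coordinates of a vector $\bx$ is denoted by $|\bx|$.

\section{Plane trees and their reduced trees} \label{sec:trees}

A forest is a finite sequence of rooted plane trees. The following count is classical; see \cite[Chapter 6]{Pitman}.

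\begin{lemma} \label{lem:forest}
Let $B$ be a set of $m \geq 1$ labels, and let $(d_a, a \in B)$ be non-negative integers such that $r := \sum_{a \in B} (1 - d_a) \geq 1$. There are exactly $r\,(m-1)!$ forests of $r$ trees whose vertices are labelled bijectively by $B$ and in which each label $a$ has $d_a$ children.
\end{lemma}

\begin{proof}
Reading the labels in lexicographical order identifies these forests with the orderings $(a_1, \dots, a_m)$ of $B$ for which the partial sums of $d_{a_j} - 1$ first reach $-r$ at time $m$. By the cycle lemma, exactly $r$ of the $m$ cyclic shifts of a sequence of $m$ integers $\geq -1$ with sum $-r$ have this property. There are $(m-1)!$ cyclic orderings of $B$.
\end{proof}

\paragraph{Shapes.} A \emph{shape} is a rooted plane tree $\tau$ with $q$ leaves, labelled $1, \dots, q$, in which the root has exactly one child and no other vertex has exactly one child. There are finitely many shapes. Let $\Br(\tau)$ be the set of vertices with at least two children, and let $k_w \in \{2, \dots, q\}$ be the number of children of $w \in \Br(\tau)$. Counting edges by either endpoint gives
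\begin{equation} \label{eq:edges}
\#\edge(\tau) = q + \#\Br(\tau) = 1 + \sum_{w \in \Br(\tau)} k_w.
\end{equation}
Let $\mathbb{X}_q$ be the set of pairs $(\tau, \bx)$, where $\tau$ is a shape and $\bx \in (0,\infty)^{\edge(\tau)}$. Densities on $\mathbb{X}_q$ refer to Lebesgue measure in $\bx$ for each $\tau$. For an entire function $P(x,z)$, define
\[
D_\tau P(x) = \Big( \prod_{w \in \Br(\tau)} \frac{\partial}{\partial z_{k_w}} \Big) P(x,z) \Big|_{z=0}.
\]
The two functions on $\mathbb{X}_q$ that we shall compare are
\begin{equation} \label{eq:densities}
f_n(\tau, \bx) = -(D_\tau P_n)'(|\bx|) \quad \text{and} \quad f_\theta(\tau, \bx) = -(D_\tau P_\theta)'(|\bx|).
\end{equation}

\paragraph{Planted reduced tree.} Add to $\bt_n$ a new root, whose only child is the old root. Let $\Omega_n$ be the event that $u_1, \dots, u_q$ are distinct and none of them is an ancestor of another. On $\Omega_n$, the reduced tree of this enlarged tree, with $u_j$ as leaf $j$, is an element $(\tau_n, \bl_n)$ of $\mathbb{X}_q$ with integer lengths, and $|\bl_n| \leq V_n$. If its root edge has length at least $2$, then shortening that edge by $1$ gives $\bt_n^{(q)}$.

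\section{Convergence of the reduced trees} \label{sec:conv}

We compute the density of $\cT_\theta^{(q)}$ in Section \ref{sec:icrt} and its discrete counterpart in Section \ref{sec:smooth}. The limit is taken in Section \ref{sec:limit}.

\subsection{The reduced trees of the Inhomogeneous CRT} \label{sec:icrt}

We recall the line-breaking construction from \cite{AP00, CP}; see also \cite[Section 1.1]{AMP}. Take independent Poisson processes $\Pi_0, \Pi_1, \dots$, where $\Pi_0$ has intensity $\theta_0^2$ on $\{(s,t) : 0 < t < s\}$ and, for $i \geq 1$, $\Pi_i$ has intensity $\theta_i$ on $(0,\infty)$. An atom $(s,t)$ of $\Pi_0$ gives a \emph{cutpoint} $s$ with \emph{joinpoint} $t$. For $i \geq 1$, every atom of $\Pi_i$ except the first is a cutpoint, and its joinpoint is the first atom of $\Pi_i$. Almost surely the cutpoints form a sequence $\eta_1 < \eta_2 < \cdots$, and we write $\eta_j^* < \eta_j$ for their joinpoints.

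Start from the segment $[0, \eta_1]$, rooted at $0$, and for $j = 1, \dots, q-1$ attach the left end of $(\eta_j, \eta_{j+1}]$ to the point $\eta_j^*$. Call the resulting tree $\cR_q$, and give the label $j$ to its leaf $\eta_j$. The tree $\cT_\theta$ is the completion of $\bigcup_q \cR_q$. Its mass measure is such that the subtree spanned by the root and $q$ independent samples has the law of $\cR_q$ \cite[Corollary 8]{AP00}.

Thus $\cT_\theta^{(q)}$ is the element of $\mathbb{X}_q$ obtained from $\cR_q$ by ordering the children of each branching point uniformly and independently. No other plane order could occur in Theorem \ref{thm:main}, since the law of $\bt_n^{(q)}$ is invariant under reordering of children.

\begin{proposition} \label{prop:icrt}
The tree $\cT_\theta^{(q)}$ has density $f_\theta$ on $\mathbb{X}_q$.
\end{proposition}

\begin{proof}
Fix a shape $\tau$ with $K$ edges. List the edges on the path from the root to leaf $1$, then the new edges on the path to leaf $2$, and so on, always moving away from the root. Given lengths $\bx$, lay the edges end to end on the half-line in this order, and let $p(v)$ be the right end of the edge that joins $v$ to its parent. These $K$ positions are the partial sums of the lengths. Hence $\bx \mapsto p$ is a volume-preserving bijection onto the set of increasing positive $K$-tuples. The last position is $p(q) = |\bx|$, and we write $\hat p$ for the first $K-1$.

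For $j < q$, let $w_j$ be the vertex at which the path to leaf $j+1$ leaves the earlier paths. Each $w \in \Br(\tau)$ equals $w_j$ for exactly $k_w - 1$ indices $j$. The tree $\cR_q$ is $(\tau, \bx)$, up to plane order, if and only if $\eta_j = p(j)$ for $j \leq q$ and $\eta_j^* = p(w_j)$ for $j<q$. In that case, let $h(w) \geq 0$ be the index of the Poisson process that produced the joinpoint $p(w)$. Almost surely $h(w)$ is well defined, the non-zero values of $h$ are distinct, and $h(w) = 0$ forces $k_w = 2$.

Fix such a map $h$, with set of non-zero values $H$, and fix $x$ larger than all the coordinates of $\hat p$. The tree $\cR_q$ has unordered shape $\tau$, indices $h$, first positions $\hat p$ and $\eta_q > x$ exactly when the following hold.
\begin{itemize}
\item[(i)] If $h(w) = 0$, then $\Pi_0$ has an atom at $(p(j), p(w))$, where $w_j = w$. If $h(w) = i \geq 1$, then $\Pi_i$ has $k_w$ atoms, at $p(w)$ and at the points $p(j)$ with $w_j = w$.
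\item[(ii)] Apart from these, $\Pi_0$ has no atom with $s \leq x$. For $i \geq 1$, the process $\Pi_i$ has no other atom in $(0,x]$ if $i \in H$, and at most one if $i \notin H$.
\end{itemize}
Each coordinate of $\hat p$ occurs once in (i). The Mecke formula \cite[Chapter 4]{LP} states that, for a Poisson process $\Pi$ with diffuse $\sigma$-finite intensity $\nu$ and measurable $g \geq 0$,
\[
\EE \sum_{\xi_1, \dots, \xi_l \in \Pi \text{ distinct}} g\big(\xi_1, \dots, \xi_l, \Pi \setminus \{\xi_1, \dots, \xi_l\}\big) = \int \EE\, g(\xi_1, \dots, \xi_l, \Pi) \, \nu(d\xi_1) \cdots \nu(d\xi_l).
\]
So the density in $\hat p$ of the event above is the product of the intensities in (i) and the probability of (ii). The random ordering then produces the plane tree $\tau$ with probability $\prod_w 1/k_w!$, which gives
\[
\prod_{w : h(w) = 0} \frac{\theta_0^2}{2} \prod_{w : h(w) \geq 1} \frac{\theta_{h(w)}^{k_w}}{k_w!} \;\cdot\; e^{-\theta_0^2 x^2/2} \prod_{i \in H} e^{-\theta_i x} \prod_{i \geq 1,\, i \notin H} (1 + \theta_i x) e^{-\theta_i x}.
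\]
The sum of this expression over $h$ is $D_\tau P_\theta(x)$, by Leibniz's rule applied to the partial products in \eqref{eq:Ptheta}. Indeed, the derivative attached to $w$ acts on the prefactor if $h(w) = 0$ and on the $i$-th factor if $h(w) = i$, and the $i$-th factor, being affine in $z$, takes at most one derivative.

We have shown that, for every Borel set $C$ of increasing $(K-1)$-tuples in $(0,x)$,
\[
\PP\big( \cT_\theta^{(q)} \text{ has shape } \tau,\ \hat p \in C,\ p(q) > x \big) = \mathrm{Leb}(C) \, D_\tau P_\theta(x).
\]
Subtracting the same identity with a larger $x$ and the same $C$, we see that the positions have density $-(D_\tau P_\theta)'(p(q))$ on this shape. This is the claim.
\end{proof}

\subsection{The smoothed reduced tree} \label{sec:smooth}

The probability of a given reduced tree of $\bt_n$ contains several factorials. The following randomisation of the lengths is chosen to cancel them.

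\begin{definition} \label{def:smooth}
On $\Omega_n$ and given $(\tau_n, \bl_n) = (\tau, \bl)$, put $m = V_n + q - |\bl| \geq 1$. Let $\mathbf{Y} = (Y_e, e \in \edge(\tau))$ have the Dirichlet density
\begin{equation} \label{eq:dirichlet}
(V_n+q-1)! \; \frac{(1 - |\by|)^{m-1}}{(m-1)!} \prod_{e} \frac{y_e^{\ell_e - 1}}{(\ell_e - 1)!}, \qquad y_e > 0, \ |\by| < 1.
\end{equation}
The \emph{smoothed reduced tree} is $\tilde{\bt}_n^{(q)} = (\tau_n, b_n \mathbf{Y})$. Outside $\Omega_n$, it is a cemetery point not in $\mathbb{X}_q$.
\end{definition}

\begin{theorem} \label{thm:exact}
For every degree sequence $\mathbf{s}_n$ and every $b_n > 0$, the law of $\tilde{\bt}_n^{(q)}$ restricted to $\mathbb{X}_q$ has density
\[
\kappa_n \, f_n(\tau, \bx) \, \mathbf{1}_{\{|\bx| < b_n\}}, \qquad \text{where} \quad \kappa_n = \frac{(V_n+q-1)!}{(V_n-1)! \, V_n^q} = \prod_{j=0}^{q-1} \Big( 1 + \frac{j}{V_n} \Big).
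\]
\end{theorem}

\begin{proof}
Label the vertices of $\bt_n$ by $[V]$, uniformly among the labellings in which each $a$ has $d_a$ children. Every tree has the same number of such labellings. By Lemma \ref{lem:forest} with $r=1$, the labelled tree together with $(u_1, \dots, u_q)$ is therefore uniform on a set of $(V-1)!\,V^q$ outcomes.

Fix a shape $\tau$ and positive integer lengths $\bl$ such that $m = V + q - |\bl| \geq 1$. An outcome in $\Omega_n$ with $(\tau_n, \bl_n) = (\tau, \bl)$ is specified, in exactly one way, by the following choices.
\begin{itemize}
\item[(a)] The labels of the branching points, given by an injection $h : \Br(\tau) \to [V]$ with image $H$, and the set $A_e$ of the $\ell_e - 1$ labels interior to each edge $e$. The labels left over form a set $B$, of size $m$ by \eqref{eq:edges}.
\item[(b)] The order of $A_e$ along $e$, in $(\ell_e - 1)!$ ways.
\item[(c)] For each label outside $B$, the positions of those of its children that lead to some $u_j$. There are $\binom{d_{h(w)}}{k_w}$ choices for $h(w)$, and $d_a$ choices for $a \in A_e$.
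\item[(d)] The subtrees that occupy the positions still vacant, including the $q$ positions of $u_1, \dots, u_q$. Read from left to right, they form a forest labelled by $B$.
\end{itemize}
Whenever (c) is possible, the number of vacant positions is
\[
r = 1 + \sum_{a \notin B} (d_a - 1) = \sum_{a \in B} (1 - d_a),
\]
by \eqref{eq:sum}, and $r \geq q$. So Lemma \ref{lem:forest} gives $r\,(m-1)!$ choices in (d), and
\[
\PP\big( \Omega_n,\ (\tau_n, \bl_n) = (\tau, \bl) \big) = \frac{(m-1)! \prod_e (\ell_e - 1)!}{(V-1)!\, V^q} \sum_{h, (A_e)} \ \prod_{w} \binom{d_{h(w)}}{k_w} \Big( \prod_e \prod_{a \in A_e} d_a \Big) \sum_{a \in B} (1 - d_a).
\]

Multiply by \eqref{eq:dirichlet} and sum over $\bl$. The factorials that depend on $\bl$ cancel, and the constraint on the sizes of the sets $A_e$ disappears. Writing $y = |\by| < 1$, the density of $(\tau_n, \mathbf{Y})$ at $(\tau, \by)$ is
\begin{equation} \label{eq:summed}
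\kappa_n \sum_h \prod_w \binom{d_{h(w)}}{k_w} \sum_{(A_e), B} \Big( \prod_e \prod_{a \in A_e} d_a y_e \Big) (1-y)^{\#B - 1} \sum_{a \in B} (1 - d_a),
\end{equation}
where $(A_e), B$ ranges over all the ways of distributing $[V] \setminus H$ among these sets with $B$ non-empty.

In the sum over $(A_e), B$, first choose the distinguished label $a \in B$, which has weight $1 - d_a$. Every other label $c \notin H$ then goes freely to some $A_e$, with weight $d_c y_e$, or to $B$, with weight $1-y$. Its total weight is $1 + (d_c - 1)y$. That sum is therefore
\[
\sum_{a \notin H} (1 - d_a) \prod_{c \notin H \cup \{a\}} \big( 1 + (d_c - 1) y \big) = - \frac{d}{dy} \prod_{a \notin H} \big( 1 + (d_a - 1) y \big).
\]
Now change variables to $\bx = b \by$. By \eqref{eq:edges}, this divides the density by $b \prod_w b^{k_w}$. With $x = |\bx|$, expression \eqref{eq:summed} becomes
\[
- \kappa_n \frac{d}{dx} \sum_h \prod_w \binom{d_{h(w)}}{k_w} b^{-k_w} \prod_{a \notin H} \Big( 1 + \frac{d_a - 1}{b} x \Big).
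\]
Since the factors of \eqref{eq:Pn} are affine in $z$, Leibniz's rule shows that the sum over $h$ is $D_\tau P_n(x)$.
\end{proof}

For $q=1$, the event $\Omega_n$ is certain and $\kappa_n = 1$. Integrating the density gives \eqref{eq:qone}, because the product there vanishes at $y=1$.

\subsection{Convergence of the densities} \label{sec:limit}

\begin{theorem} \label{thm:tv}
Assume \ref{A1}--\ref{A3} and \ref{A5}. Then $\tilde{\bt}_n^{(q)}$ converges to $\cT_\theta^{(q)}$ in total variation. In particular, $\PP(\Omega_n) \to 1$.
\end{theorem}

The only asymptotic input is the following lemma.

\begin{lemma} \label{lem:product}
Under \ref{A1}--\ref{A3}, $P_n \to P_\theta$ uniformly on compact subsets of $\mathbb{C}^q$.
\end{lemma}

\begin{proof}
Fix a compact set; all the estimates below are uniform on it. Put $\lambda_a = (d_a - 1)/b$ and $\beta_a = \binom{d_a}{2}/b^2$. By \eqref{eq:sum} and \ref{A3},
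\begin{equation} \label{eq:moments}
\sum_a \lambda_a = -\frac{1}{b} \to 0, \qquad \sum_a \lambda_a^2 \to 1, \qquad 2 \sum_a \beta_a = \sum_a \lambda_a^2 - \frac{1}{b^2} \to 1.
\end{equation}
Let $E_{n,a}$ be the $a$-th factor of $P_n$ multiplied by $\exp(-\lambda_a x + \lambda_a^2 x^2/2 - \beta_a z_2)$. By \eqref{eq:moments},
\[
P_n = e^{(z_2 - x^2)/2 + o(1)} \prod_a E_{n,a}.
\]
The $\lambda_a$ are uniformly bounded, and $\binom{d}{k} \leq |d-1|^k$ for all integers $d \geq 0$ and $k \geq 2$. Hence
\[
E_{n,a} = \big( 1 + \lambda_a x + \beta_a z_2 + O(|\lambda_a|^3) \big) \big( 1 - \lambda_a x + \lambda_a^2 x^2 - \beta_a z_2 + O(|\lambda_a|^3) \big) = 1 + O(|\lambda_a|^3).
\]
For fixed $I$ and $a > I$ we have $|\lambda_a| \leq (d_{I+1} + 1)/b$, so $\limsup_n \sum_{a > I} |\lambda_a|^3 \leq \theta_{I+1}$. Thus, for a constant $c$ not depending on $I$,
\[
\limsup_{n \to \infty} \Big| \prod_{a > I} E_{n,a} - 1 \Big| \leq e^{c\, \theta_{I+1}} - 1,
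\]
which tends to $0$ as $I \to \infty$. For fixed $i$, \ref{A2} gives
\[
E_{n,i} \to E_i := \Big( 1 + \theta_i x + \sum_{k=2}^q \frac{\theta_i^k}{k!} z_k \Big) e^{-\theta_i x - \theta_i^2 (z_2 - x^2)/2} = 1 + O(\theta_i^3).
\]
It follows that $P_n \to e^{(z_2 - x^2)/2} \prod_{i \geq 1} E_i$. This equals $P_\theta$, because $1 - \sum_{i \geq 1} \theta_i^2 = \theta_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $g_n$ be the density in Theorem \ref{thm:exact}. Lemma \ref{lem:product} and Weierstrass's theorem show that $f_n \to f_\theta$ pointwise. Since $\kappa_n \to 1$ and $b_n \to \infty$, also $g_n \to f_\theta$ pointwise. Moreover $g_n \geq 0$ and $\int g_n = \PP(\Omega_n) \leq 1 = \int f_\theta$, by Proposition \ref{prop:icrt}. As in Scheff\'e's lemma, dominated convergence now gives
\[
\int |f_\theta - g_n| \leq 2 \int (f_\theta - g_n)^+ \to 0. \qedhere
\]
\end{proof}

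It remains to remove the smoothing. For this we need the following fact, which is also \cite[Lemma 1]{BHT}; we include a proof.

\begin{lemma} \label{lem:scale}
Under \ref{A1}--\ref{A3} and \ref{A5}, $b_n/V_n \to 0$.
\end{lemma}

\begin{proof}
Suppose that $V_n/b_n \to L < \infty$ along a subsequence. For every fixed $I$, we have $\sum_{a \leq I} d_a \leq V$ and $\sum_{a > I} d_a (d_a - 1) \leq d_{I+1} V$. Divide these by $b$ and $b^2$ respectively, and use \ref{A2} and \eqref{eq:moments}, to get $\sum_{i=1}^I \theta_i \leq L$ and $\theta_0^2 \leq \theta_{I+1} L$. Letting $I \to \infty$ contradicts \ref{A5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on $\Omega_n$, whose probability tends to $1$. Given $(\tau_n, \bl_n)$, the variable $Y_e$ has the $\mathrm{Beta}(\ell_e, V + q - \ell_e)$ distribution, with mean $\mu_e = \ell_e/(V+q)$ and variance at most $\mu_e/V$. Since $(\sqrt{y} - \sqrt{\mu})^2 \leq (y - \mu)^2/\mu$,
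\[
\EE\Big[ \big( \sqrt{b Y_e} - \sqrt{b \mu_e} \big)^2 \,\Big|\, \tau_n, \bl_n \Big] \leq \frac{b}{V},
\]
and this tends to $0$ by Lemma \ref{lem:scale}. There are at most $2q-1$ edges. So Theorem \ref{thm:tv} and Slutsky's lemma, applied to the square roots of the lengths, show that $(\tau_n, b\,\bl_n/(V+q))$ converges in distribution to $\cT_\theta^{(q)}$. As $V \to \infty$, so does $(\tau_n, b\,\bl_n/V)$.

The root edge of $\cT_\theta^{(q)}$ has positive length and $b/V \to 0$. Hence the root edge of $(\tau_n, \bl_n)$ has length at least $2$ with probability tending to $1$. On that event, $(b/V)\,\bt_n^{(q)}$ is obtained from $(\tau_n, b\,\bl_n/V)$ by shortening the root edge by $b/V$. This proves the convergence with labelled leaves, and forgetting the labels gives the theorem.
\end{proof}

\end{document}
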